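\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Rea}{\mathrm{Re}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\cA}{\mathcal{A}}
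\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Spc}{\operatorname{Spc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title{Motivic fields in which the Hopf element is invertible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field of characteristic different from $2$ we construct a motivic $E_\infty$-ring spectrum that inverts the Hopf element $\eta$ and is a field in the whole stable motivic homotopy category. Its acyclics form an explicit point of the Balmer spectrum over the prime of Milnor--Witt $K$-theory for which Heller and Ormsby had only a cellular field. We also obtain infinitely many such points, non-cellular counterparts of Gheorghe's fields $K(w_n)$, and a symmetric monoidal realization of motivic spectra in the derived category of the algebra of reduced powers.
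\end{abstract}

\maketitle

\section{Introduction}

Homology theories with a K\"unneth formula govern the global structure of a stable homotopy category. Following \cite{HO18}, call a ring object $K$ of a tensor triangulated category a \textit{field} if every $K$-module is a sum of modules $P\otimes K$ with $P$ invertible. The compact objects killed by a field form a prime ideal, that is, a point of the Balmer spectrum \cite{Bal05}. In topology the Morava $K$-theories are fields, and they account for all the primes \cite{HS98}.

Much less is known for the stable motivic homotopy category $\SH(k)$ of a field $k$ of characteristic different from $2$. Its primes are organized by the comparison map
\[
\rho\colon \Spc(\SH(k)^c)\to \Spec^h K^{MW}_*(k)
\]
of \cite{Bal10}, whose target was computed by R.~Thornton \cite{Th16}. J.~Heller and K.~Ormsby \cite{HO18} proved that $\rho$ is surjective, by an indirect argument that exhibits no prime, and then took up the problem of producing explicit primes and fields. For subfields of $\mathbb{C}$, Betti realizations (see also \cite{Jo15}) gave them primes over every point of positive residue characteristic but one. The exception is
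\[
\mathfrak{p}_\eta=([k^\times],2),\qquad K^{MW}_*(k)/\mathfrak{p}_\eta=\F_2[\eta],
\]
the point at which $2$ vanishes and the Hopf element $\eta$ does not. The usual realizations cannot reach it. Complex and \'etale realizations make $\eta$ nilpotent, while real realization takes $\eta$ to $\pm2$.

Over $\mathfrak{p}_\eta$ Heller and Ormsby obtained from Witt theory a field in the subcategory of \textit{cellular} spectra. Further cellular fields $K(w_n)$, where $w_0=\eta$, were constructed over $\mathbb{C}$ by B.~Gheorghe \cite{Gh17}; see also \cite{Kr18}. A cellular ring spectrum is a cellular field as soon as its coefficients form a graded field, but this says nothing about the K\"unneth formula for a product of two arbitrary varieties. More recently, T.~Bachmann and M.~Hopkins \cite{BH20} determined the $\eta$-periodic sphere, and P.~Du and A.~Vishik \cite{DV23} found a large family of isotropic points of $\Spc(\SH(k)^c)$. Those points are defined through $\MGL$-modules, on which $\eta$ acts by zero. To our knowledge no field in $\SH(k)$ and no explicit prime of $\SH(k)^c$ over $\mathfrak{p}_\eta$ has been constructed.

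We solve this problem for every $k$ of characteristic different from $2$. Write $\overline{X}$ for the base change of a variety $X$ to a separable closure of $k$. The following is a part of Theorem~\ref{t:fields}.

\begin{thmIntr}
There is an $E_\infty$-ring spectrum $K$ that is a field in $\SH(k)$ and in which $\eta$ is invertible. Its compact acyclics form a prime over $\mathfrak{p}_\eta$. The cohomology theory $K^{*,*}(-)$ satisfies the K\"unneth formula for all smooth varieties. If $X$ is smooth and proper and $H^*_\et(\overline{X},\Z_2)$ is torsion free, then for all $p,q$
\[
K^{p,q}(X)\cong \ker \Sq^2/\im \Sq^2,\quad\text{where } \Sq^2 \text{ acts on } H^*_\et(\overline{X},\F_2).
\]
\end{thmIntr}

The same theorem provides a field in $\SH(k)$ for each of the periodicities $w_n$.

For a general variety the displayed formula has no meaning. One has $\Sq^2\Sq^2=\Sq^3\Sq^1$, and the Cartan formula for $\Sq^2$ contains the term $\Sq^1\otimes\Sq^1$. Both defects lie in the ideal generated by the Milnor operations $Q_i$. We remove them by taking homology with respect to all the $Q_i$, one at a time and in decreasing order of $i$. This order guarantees that the Steenrod algebra still acts after each step. The resulting functor on Steenrod modules preserves tensor products, although it is far from exact.

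Very little exactness is needed, however. By a theorem of P.~Haine and P.~Pstr\k{a}gowski \cite{HP23}, which builds on \cite{BKWX22}, a functor on motivic spectra can be specified on the so-called pure ones, and cofiber sequences of pure spectra are split by $\MGL$. We show that such sequences split over the exterior algebra on the $Q_i$. Haine and Pstr\k{a}gowski used their theorem to construct weight filtrations and a synthetic realization, which is only lax monoidal. Our reduction gives the following strong monoidal functor, see Corollary~\ref{c:derived}.

\begin{thmIntr}
Let $\ell$ be a prime invertible in a field $k$, and let $\cP$ be the quotient of the mod $\ell$ Steenrod algebra by the ideal generated by the $Q_i$. There is a symmetric monoidal colimit preserving functor $\SH(k)\to D(\cP)$. If $X$ is smooth and proper and $H^*_\et(\overline{X},\Z_\ell)$ is torsion free, it takes the dual of $\Sigma^\infty X_+$ to the graded $\cP$-module $H^*_\et(\overline{X},\F_\ell)$.
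\end{thmIntr}

The element $\eta$ is invertible in a theory precisely when the theory does not distinguish $\Proj^2$ from a point, and $\Sq^2$-cohomology has this property. So does the Tate cohomology of complex conjugation on topological $K$-theory. Combining the latter with different ways of discarding torsion, we obtain in Theorem~\ref{t:many} the following.

\begin{thmIntr}
For every field $k$ of characteristic different from $2$ there are infinitely many $E_\infty$-fields in $\SH(k)$ whose primes are pairwise distinct, lie over $\mathfrak{p}_\eta$, and contain the same cellular spectra.
\end{thmIntr}

We do not claim that these primes exhaust the fiber over $\mathfrak{p}_\eta$, and we do not compute the whole Balmer spectrum.

Section~2 collects what we need about pure spectra and the \'etale realization. In Section~3 we explain how a realization in a stable module category yields a field, and we show that the associated prime remembers dimensions. Section~4 contains the construction based on the Steenrod algebra, and Section~5 the one based on $K$-theory.

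\section{Preliminaries on pure motivic spectra}

Fix a prime $\ell$ and a field $k$ of exponential characteristic $e\neq\ell$. We regard $\SH(k)$ as a presentably symmetric monoidal stable $\infty$-category \cite{Lu17} with product $\otimes$ and unit $\unit$. We put $T=S^{2,1}$ and write $X_+$ for $\Sigma^\infty X_+$. The dual of a dualizable object $E$ is denoted by $E^\vee$.

\begin{definition}
Let $\Pure(k)\subset\SH(k)[1/e]$ be the smallest full subcategory that is closed under extensions and retracts and contains the Thom spectra $\Th(\xi)$, where $X$ is smooth and proper over $k$ and $\xi\in K_0(X)$. Its objects are called \textit{pure}.
\end{definition}

Pure spectra are compact and are closed under $\otimes$. By Atiyah duality they are dualizable, and $X_+^\vee\simeq\Th(-T_X)$ is pure for $X$ smooth and proper.

\begin{theorem}[Haine--Pstr\k{a}gowski {\cite[\S1.3]{HP23}}]\label{t:HP}\leavevmode
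\begin{enumerate}
\item The functor $y\colon\SH(k)[1/e]\to\Fun(\Pure(k)^{op},\Sp)$, $y(E)=\map(-,E)$, is fully faithful. Its image consists of the functors that take cofiber sequences of pure spectra to fiber sequences.
\item For a cocomplete stable $\infty$-category $\cC$, restriction is an equivalence between colimit preserving functors $\SH(k)[1/e]\to\cC$ and functors $\Pure(k)\to\cC$ that preserve cofiber sequences.
\item If $A\to B\to C\xrightarrow{\partial}\Sigma A$ is a cofiber sequence with $A,B,C$ pure, then $\id_{\MGL}\otimes\partial=0$.
\end{enumerate}
\end{theorem}

In particular, pure spectra generate $\SH(k)[1/e]$, so every compact object of $\SH(k)$ becomes dualizable there. We need the multiplicative form of (2), which is formal.

\begin{lemma}\label{l:extend}
Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category. A symmetric monoidal functor $F\colon\Pure(k)\to\cC$ that preserves cofiber sequences extends to a symmetric monoidal colimit preserving functor $\SH(k)[1/e]\to\cC$.
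\end{lemma}
\begin{proof}
Equip $\mathcal{D}=\Fun(\Pure(k)^{op},\Sp)$ with Day convolution. By its universal property \cite[\S4.8]{Lu17}, the inclusion of $\Pure(k)$ and the functor $F$ extend to symmetric monoidal colimit preserving functors
\[
L\colon\mathcal{D}\to\SH(k)[1/e],\qquad \widetilde{F}\colon\mathcal{D}\to\cC.
\]
The right adjoint of $L$ is $y$, so $Ly\simeq\id$. The right adjoint of $\widetilde{F}$ takes $c$ to $\map(F(-),c)$, which lies in the image of $y$ by Theorem~\ref{t:HP}(1). Hence $\widetilde{F}$ inverts every map inverted by $L$.

The functor $\widetilde{F}y$ is lax symmetric monoidal. The maps
\[
\unit_{\mathcal D}\to y\unit,\qquad yE\otimes yE'\to y(E\otimes E'),\qquad \operatorname{colim} yE_i\to y(\operatorname{colim} E_i)
\]
are inverted by $L$, and so is the unit map $\id\to yL$. Therefore $\widetilde{F}y$ is symmetric monoidal, preserves colimits and extends $F$.
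\end{proof}

We will always precompose such an extension with $\SH(k)\to\SH(k)[1/e]$.

\begin{definition}
Let $\Rea\colon\SH(k)\to\Sp^\wedge_\ell$ be the $\ell$-adic \'etale realization over a separable closure of $k$, see \cite{Ba21} and \cite[\S1.4]{HP23}. We use the following standard properties.
\begin{enumerate}
\item The functor $\Rea$ is symmetric monoidal, preserves colimits and factors through $\SH(k)[1/e]$. It takes $T$ to the $\ell$-complete sphere of dimension $2$.
\item For $X$ smooth and proper, the cohomology of $\Rea(X_+)$ with coefficients in $\Z/\ell^r$ or $\Z_\ell$ is the \'etale cohomology of $\overline{X}$. With coefficients in $\F_\ell$ this identification respects Steenrod operations.
\item For $S$ pure, $\Rea(S)$ is dualizable. It is therefore \textit{finite}, by which we mean built from finitely many $\ell$-complete spheres.
\end{enumerate}
Topological spectra and their tensor products are tacitly $\ell$-completed, and $\SSp$ denotes the sphere. A finite spectrum is \textit{even} if it is built from spheres of even dimension.
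\end{definition}

\begin{lemma}\label{l:section}
Let $A\to B\xrightarrow{g}C$ be a cofiber sequence of pure spectra. There are a map $u\colon\SSp\to Q$ of finite spectra with even cofiber and a map $s\colon\Rea(C)\to Q\otimes\Rea(B)$ such that
\[
(\id_Q\otimes\Rea(g))\circ s=u\otimes\id_{\Rea(C)}.
\]
\end{lemma}
\begin{proof}
The spectrum $\MGL$ is the colimit of the Thom spectra $M_n=\Th(\gamma_n-n)$, where $\gamma_n$ is the tautological bundle on the Grassmannian of $n$-planes in $\A^{2n}$. The unit of $\MGL$ comes from maps $u_n\colon\unit\to M_n$ given by rational points. Choose a Schubert stratification whose open cell contains the given point. Homotopy purity then shows that the cofiber of $u_n$ is a finite iterated extension of spheres $T^j$.

Let $\partial\colon C\to\Sigma A$ be the boundary map. By Theorem~\ref{t:HP}(3) the composite $C\to\Sigma A\to\MGL\otimes\Sigma A$ is zero. Since $C$ is compact, for some $n$ we have
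\[
(\id_{M_n}\otimes\partial)\circ(u_n\otimes\id_C)=(u_n\otimes\id_{\Sigma A})\circ\partial=0.
\]
Thus $u_n\otimes\id_C$ lifts to a map $C\to M_n\otimes B$. Apply $\Rea$ and put $Q=\Rea(M_n)$.
\end{proof}

\section{Fields associated with realizations}

In this section $\ell=2$. For a square zero operator $x$ on a vector space $M$ we write $H(M;x)=\ker x/\im x$.

\begin{definition}
Let $\Lambda=\F_2[x]/(x^2)$. It has two Hopf algebra structures: $\Lambda_a$, in which $x$ is primitive, and $\Lambda_m$, in which $1+x$ is group-like. For either of them let $\St(\Lambda)$ be the stable module $\infty$-category, obtained from the category of all $\Lambda$-modules by inverting the maps that induce isomorphisms on $H(-;x)$.
\end{definition}

The $\infty$-category $\St(\Lambda)$ is stable and presentably symmetric monoidal. The functor from $\Lambda$-modules to $\St(\Lambda)$ is symmetric monoidal and takes short exact sequences to cofiber sequences \cite[\S\S2.2, 4.2]{Ho99}. Every $\Lambda$-module is the sum of a trivial module and a free one. Hence $H(-;x)$ identifies the homotopy category of $\St(\Lambda)$ with the symmetric monoidal category of vector spaces over $\F_2$, the inverse being given by trivial modules. We use this identification freely.

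\begin{definition}
A \textit{realization} is a symmetric monoidal colimit preserving functor $\Phi\colon\SH(k)\to\St(\Lambda)$. Let $\Psi$ be its right adjoint and put
\[
K_\Phi=\Psi(\F_2),\qquad \mathfrak{P}_\Phi=\{E\in\SH(k)^c\mid\Phi(E)=0\}.
\]
\end{definition}

Since $\Psi$ is lax symmetric monoidal, $K_\Phi$ is an $E_\infty$-ring. A tensor product of nonzero vector spaces is nonzero, so $\mathfrak{P}_\Phi$ is a prime. As $e$ is odd, $\Phi$ factors through $\SH(k)[1/e]$. It follows that $\Phi(E)$ is finite dimensional for compact $E$.

\begin{lemma}\label{l:field}
Let $\Phi$ be a realization and $K=K_\Phi$. Then $K$ is a field in the homotopy category of $\SH(k)$, and $K\otimes E=0$ if and only if $\Phi(E)=0$. For a smooth variety $X$ and all $p,q$, the group $K^{p,q}(X)$ is dual to $\Phi(X_+)$. For smooth $X$ and $Y$ the product
\[
K^{p,q}(X)\otimes_{\F_2}K^{p',q'}(Y)\to K^{p+p',q+q'}(X\times Y)
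\]
is an isomorphism.
\end{lemma}
\begin{proof}
The functor $\Psi$ preserves colimits because $\Phi$ preserves compact objects. It takes values in $\SH(k)[1/e]$. The projection map $K\otimes E\to\Psi\Phi(E)$ is $K$-linear. It is an equivalence for dualizable $E\in\SH(k)[1/e]$, and hence for every $E$. Thus a basis $I$ of $\Phi(E)$ gives an isomorphism of $K$-modules $K\otimes E\simeq\bigoplus_I K$. This proves the claim about acyclics.

Let $M$ be a $K$-module in the homotopy category. We have isomorphisms
\[
[E,M]\cong[K\otimes E,M]_K\cong\prod\nolimits_I\pi_{0,0}M,
\]
natural in the module $M$. So a map of $K$-modules that is bijective on $\pi_{0,0}$ is an isomorphism. Since $\pi_{0,0}K=\F_2$, a basis of $\pi_{0,0}M$ gives such a map $\bigoplus K\to M$. Hence $K$ is a field.

Finally, $\Phi(S^{p,q})$ is invertible, so it is uniquely isomorphic to $\F_2$. Therefore $K^{p,q}(X)=[\Phi(X_+),\F_2]$, and the K\"unneth formula follows from the monoidality of $\Phi$.
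\end{proof}

\begin{lemma}\label{l:eta}
Let $\Phi$ be a realization.
\begin{enumerate}
\item If $\dim\Phi(\Proj^2_+)=1$, then $\eta$ is invertible in $K_\Phi$ and $\rho(\mathfrak{P}_\Phi)=\mathfrak{p}_\eta$.
\item If $\dim\Phi(\Proj^m_+)<m+1$ for some $m$, then $K_\Phi\otimes\MGL=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use the criterion for the invertibility of $\eta$ recalled in \cite[\S2]{An16}. By \cite[Lemma~6.2.1]{Mo04}, $\Proj^2_+$ is the sum of $\unit$ and the cone of $T\otimes\eta$. So $\Phi(\eta)$ is an isomorphism, and $\eta$ is a unit of $K_\Phi$. A homogeneous element $f\in K^{MW}_*(k)$ lies in $\rho(\mathfrak{P}_\Phi)$ when its cone is not in $\mathfrak{P}_\Phi$, that is, when $\Phi(f)=0$. Hence $\rho(\mathfrak{P}_\Phi)$ contains $2$ and does not contain $\eta$. The only such homogeneous prime is $\mathfrak{p}_\eta$ \cite[Theorem~3.12]{Th16}.

(2) Let $\partial_j$ be the boundary map of the cofiber sequence $\Proj^{j-1}_+\to\Proj^j_+\to T^j$. Theorem~\ref{t:HP}(3) gives $\id_{\Phi(\MGL)}\otimes\Phi(\partial_j)=0$. If $\Phi(\MGL)\neq0$, then all the $\Phi(\partial_j)$ vanish, and $\dim\Phi(\Proj^m_+)=m+1$ for every $m$.
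\end{proof}

To tell primes apart we use the idempotents that J.~Smith introduced for constructing finite spectra of a given type, see \cite{HS98}.

\begin{lemma}\label{l:dim}
Let $\Phi$ and $\Phi'$ be realizations with $\mathfrak{P}_\Phi=\mathfrak{P}_{\Phi'}$. Then $\dim\Phi(E)=\dim\Phi'(E)$ for every compact $E$.
\end{lemma}
\begin{proof}
Fix $m\ge1$ and put $N=m(m+1)/2$. Let $c\in\Z[S_N]$ be a Young symmetrizer of the partition $\lambda=(m,m-1,\dots,1)$. Then $c^2=hc$, where $h$ is the product of the hook lengths of $\lambda$. All the hook lengths are odd, so $c/h$ is an idempotent of $\Z_{(2)}[S_N]$. Its image on $(\Z_{(2)}^d)^{\otimes N}$ is a direct summand. The rank of this summand is the dimension of the Schur module $S_\lambda(\Q^d)$, which is zero exactly when $d<m$.

Reducing modulo $2$, we see that $c$ acts on $(\F_2^d)^{\otimes N}$ as an idempotent, and that this idempotent is zero exactly when $d<m$. Consequently the cone of
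\[
1-c\colon E^{\otimes N}\to E^{\otimes N}
\]
lies in $\mathfrak{P}_\Phi$ if and only if $\dim\Phi(E)<m$. The same holds for $\Phi'$, and $m$ is arbitrary.
\end{proof}

\section{Realizations from the Steenrod algebra}

Let $\ell$ again be any prime different from $e$.

\begin{definition}
Let $\cA$ be the mod $\ell$ Steenrod algebra, and let $\cE\subset\cA$ be the exterior algebra on the Milnor operations $Q_0,Q_1,\dots$. These are primitive elements of odd degrees $2\ell^i-1$. Let $J_i\subset\cA$ be the two-sided ideal generated by the $Q_j$ with $j\ge i$. It is a Hopf ideal. Put $\cP=\cA/J_0$. For a graded cocommutative Hopf algebra $\mathcal{B}$, let $\fmod(\mathcal{B})$ be the symmetric monoidal category of finite dimensional graded $\mathcal{B}$-modules, with the Koszul sign rule.
\end{definition}

The algebra $\cA$ is generated by the $Q_i$ and by Milnor's elements $P^R$, indexed by the finitely supported sequences $R=(r_1,r_2,\dots)$ of nonnegative integers. For $\ell=2$ we put $P^R=\Sq(2r_1,2r_2,\dots)$. Let $e_j$ be the sequence with a single $1$ in place $j$. One has
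\begin{equation}\label{e:milnor}
P^RQ_i-Q_iP^R=\sum_{j\ge1}Q_{i+j}P^{R-\ell^ie_j},
\end{equation}
where terms with a negative entry are omitted; see \cite{Mi58} and \cite[Chapter~15]{Ma83}. So $Q_i$ is central, in the graded sense, in $\cA/J_{i+1}$.

Each step of the next construction is a Margolis homology \cite{Ma83}. The use of such a homology as a tensor functor to modules over a smaller algebra is also familiar from Lie superalgebras \cite{DS05}.

\begin{lemma}\label{l:W}
There is a symmetric monoidal functor $W\colon\fmod(\cA)\to\fmod(\cP)$ with the following properties.
\begin{enumerate}
\item If all the $Q_i$ act on $M$ by zero, then $W(M)=M$.
\item If a short exact sequence in $\fmod(\cA)$ splits over $\cE$, then its image under $W$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be a module over $\cA/J_{i+1}$. By \eqref{e:milnor} the kernel and the image of $Q_i$ on $M$ are submodules. Since $Q_i^2=0$, we get a functor
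\[
W_i\colon\fmod(\cA/J_{i+1})\to\fmod(\cA/J_i),\qquad W_i(M)=H(M;Q_i).
\]
As $Q_i$ is primitive, the K\"unneth theorem for complexes of vector spaces shows that
\[
W_i(M)\otimes W_i(M')\to W_i(M\otimes M'),\qquad [a]\otimes[a']\mapsto[a\otimes a'],
\]
is bijective. This map is $\cA$-linear, since it is induced by the inclusion of the submodule $\ker Q_i\otimes\ker Q_i$ in $M\otimes M'$. It is clearly associative, unital and symmetric.

A finite dimensional module $M$ is killed by $J_N$ for large $N$, for degree reasons. Put
\[
W(M)=W_0W_1\cdots W_{N-1}(M).
\]
This does not depend on $N$, because $W_i$ is the identity on modules killed by $J_i$. The same observation gives (1). The underlying vector space of $W(M)$ is an additive functor of the underlying $\cE$-module of $M$, which gives (2).
\end{proof}

\begin{definition}
For a pure spectrum $S$ put
\[
h(S)=H^*(\Rea(S)^\vee,\F_\ell)\in\fmod(\cA).
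\]
This is a covariant symmetric monoidal functor on $\Pure(k)$. For $X$ smooth and proper, $h(X_+^\vee)=H^*_\et(\overline{X},\F_\ell)$.
\end{definition}

\begin{remark}\label{r:torsionfree}
Suppose that $H^*_\et(\overline{X},\Z_\ell)$ is torsion free. Then the Atiyah--Hirzebruch spectral sequence for the Brown--Peterson cohomology of $\Rea(X_+)$ degenerates, because its differentials vanish rationally. So every mod $\ell$ class lifts to $\mathrm{BP}$. Since $H^*(\mathrm{BP},\F_\ell)$ is concentrated in even degrees, the $Q_i$ kill all such classes. Hence $Wh(X_+^\vee)=H^*_\et(\overline{X},\F_\ell)$.
\end{remark}

\begin{theorem}\label{t:main}
Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category. Let $G\colon\fmod(\cP)\to\cC$ be a symmetric monoidal functor that takes short exact sequences to cofiber sequences. Then there is a symmetric monoidal colimit preserving functor $\SH(k)\to\SH(k)[1/e]\to\cC$ whose value on a pure spectrum $S$ is $GWh(S)$.
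\end{theorem}
\begin{proof}
Let $A\to B\xrightarrow{g}C$ be a cofiber sequence of pure spectra. Choose $u\colon\SSp\to Q$ and $s$ as in Lemma~\ref{l:section}, and put $U=H^*(Q^\vee,\F_\ell)$. We obtain $\cA$-linear maps
\[
u_*\colon\F_\ell\to U,\qquad s_*\colon h(C)\to U\otimes h(B)
\]
with $(\id\otimes h(g))\circ s_*=u_*\otimes\id$.

The cofiber of $u$ is even. So $u_*$ is injective and $U$ is concentrated in even degrees. In particular the $Q_i$ act on $U$ by zero. Any graded linear retraction $\varepsilon\colon U\to\F_\ell$ of $u_*$ is therefore $\cE$-linear, and $(\varepsilon\otimes\id)\circ s_*$ is an $\cE$-linear section of $h(g)$. By the long exact sequence in cohomology,
\[
0\to h(A)\to h(B)\to h(C)\to0
\]
is exact, and it splits over $\cE$. By Lemma~\ref{l:W}(2) it stays exact after applying $W$. Hence the symmetric monoidal functor $GWh$ preserves cofiber sequences, and Lemma~\ref{l:extend} applies.
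\end{proof}

\begin{corollary}\label{c:derived}
Let $D(\cP)$ be the derived $\infty$-category of graded $\cP$-modules, with the tensor product over $\F_\ell$. There is a symmetric monoidal colimit preserving functor $\SH(k)\to D(\cP)$ that takes $X_+^\vee$ to $W(H^*_\et(\overline{X},\F_\ell))$ for every smooth proper $X$. If $H^*_\et(\overline{X},\Z_\ell)$ is torsion free, this module is $H^*_\et(\overline{X},\F_\ell)$.
\end{corollary}
\begin{proof}
Take for $G$ the inclusion of modules as complexes concentrated in degree zero, and use Remark~\ref{r:torsionfree}.
\end{proof}

From now on $\ell=2$. The dual of $\cP$ is the subalgebra of squares in the dual Steenrod algebra. So $\cP$ is isomorphic to $\cA$ with all degrees doubled.

\begin{definition}
For $n\ge0$ let $\omega_n\in\cP$ be the element corresponding to $Q_n$ under this isomorphism. It is primitive, has square zero and has degree $d_n=2^{n+2}-2$. In particular $\omega_0=\Sq^2$. Forgetting the grading and letting $x$ act as $\omega_n$ defines a symmetric monoidal functor $\fmod(\cP)\to\St(\Lambda_a)$, which takes short exact sequences to cofiber sequences. Let $\Phi_n$ be the realization obtained from it by Theorem~\ref{t:main}, and put $K_n=K_{\Phi_n}$.
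\end{definition}

\begin{theorem}\label{t:fields}
Let $k$ be a field of characteristic different from $2$.
\begin{enumerate}
\item For every $n\ge0$ the $E_\infty$-ring $K_n$ is a field in $\SH(k)$, and $K_n^{*,*}(-)$ satisfies the K\"unneth formula for all smooth varieties.
\item For $X$ smooth and proper and for all $p,q$,
\[
K_n^{p,q}(X)\cong H\bigl(W(H^*_\et(\overline{X},\F_2));\,\omega_n\bigr).
\]
If $H^*_\et(\overline{X},\Z_2)$ is torsion free, then $W$ may be omitted.
\item The element $\eta$ is invertible in $K_0$, and $\mathfrak{P}_{\Phi_0}$ lies over $\mathfrak{p}_\eta$.
\item The primes $\mathfrak{P}_{\Phi_n}$ are pairwise distinct, and $K_n\otimes\MGL=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Claims (1) and (2) follow from Lemma~\ref{l:field} and Remark~\ref{r:torsionfree}, since the dual of $\Phi_n(X_+)$ is $\Phi_n(X_+^\vee)$.

We have $H^*_\et(\overline{\Proj^m},\F_2)=\F_2[t]/(t^{m+1})$ with $t$ of degree $2$, and $\omega_n(t)=t^{2^{n+1}}$. For $n=0$ and $m=2$ the $\omega_0$-homology is spanned by $1$. Lemma~\ref{l:eta}(1) gives (3).

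Now take $m=2^{n+1}$. Then $\omega_n$ acts nontrivially on the cohomology of $\Proj^m$, while $\omega_{n'}$ acts by zero for $n'>n$, for degree reasons. Thus
\[
\dim\Phi_n(\Proj^m_+)<m+1=\dim\Phi_{n'}(\Proj^m_+).
\]
Lemmas~\ref{l:dim} and \ref{l:eta}(2) give (4).
\end{proof}

\begin{remark}
Keeping the grading shows the relation with \cite{Gh17}. Replace $\St(\Lambda_a)$ by its graded version, with $x$ of degree $d_n$. Its homotopy category is that of graded vector spaces, and suspension lowers degrees by $d_n$. Theorem~\ref{t:main} gives a graded lift of $\Phi_n$, and the right adjoint gives an $E_\infty$-ring $K_n^{gr}$.

The lift takes $T$ to a line in degree $-2$. So it takes $S^{p,q}=\Sigma^{p-2q}T^q$ to a line in degree $-2q-d_n(p-2q)$. This degree is zero exactly when $(p,q)$ is a multiple of $(d_n-1,d_n/2)$. Hence
\[
\pi_{*,*}K_n^{gr}=\F_2[w_n^{\pm1}],\qquad |w_n|=(2^{n+2}-3,\,2^{n+1}-1),
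\]
which is the coefficient ring of Gheorghe's cellular field $K(w_n)$. We forget the grading because the odd cohomology of varieties produces lines of odd degree, and these are not images of spheres.
\end{remark}

\section{Realizations from $K$-theory}

We keep $\ell=2$. Let $\KU$ be the $2$-complete complex $K$-theory spectrum, so that $\pi_*\KU=\Z_2[b^{\pm1}]$. Let $\psi$ be complex conjugation. It is a multiplicative involution of $\KU$ with $\psi(b)=-b$. The Tate cohomology of this involution is a known tool for computing Witt groups of cellular varieties, see \cite{Zi15}. To obtain a K\"unneth formula for all varieties we first modify the $K$-groups.

\begin{definition}
Let $r\ge5$. By \cite[Theorem~1.1]{Bu22} the Moore spectrum $\SSp/2^r$ admits the structure of an $E_2$-algebra, and we fix one. Then $R=\KU\otimes\SSp/2^r$ is a homotopy commutative and associative $\KU$-algebra with $\pi_*R=\Z/2^r[b^{\pm1}]$. For a finite $\KU$-module $M$ put
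\[
N_r(M)=\pi_*(M\otimes\SSp/2^r),\qquad V_r(M)=\bigl(N_r(M)/N_r(M)[2^{r-1}]\bigr)\otimes_{\F_2[b^{\pm1}]}\F_2.
\]
Here $[2^{r-1}]$ denotes the subgroup killed by $2^{r-1}$, which contains $2N_r(M)$, and $b$ acts on $\F_2$ as $1$. For a finite spectrum $Y$ the involution $\psi$ acts on $V_r(\KU\otimes Y)$. We regard this space as a $\Lambda_m$-module with $x=1+\psi$.
\end{definition}

The ring $\pi_*\KU$ is a graded discrete valuation ring. So every finite $\KU$-module is a finite sum of shifts of $\KU$ and of the modules $\KU/2^s$.

\begin{lemma}\label{l:V}
The functor $V_r$ from finite $\KU$-modules to vector spaces is additive and symmetric monoidal. If $\pi_0M\oplus\pi_1M$ has rank $a$ and its torsion subgroup has exactly $t$ cyclic summands of order at least $2^r$, then $\dim V_r(M)=a+2t$.
\end{lemma}
\begin{proof}
The multiplication of $R$ gives natural, associative, unital and graded symmetric products
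\begin{equation}\label{e:product}
N_r(M)\otimes_{\pi_*R}N_r(M')\to N_r(M\otimes_{\KU}M').
\end{equation}
They descend to $V_r$, where the signs disappear. By additivity it is enough to check bijectivity and the dimension formula for $M=\KU$ and $M=\KU/2^s$. The first case is clear.

Let $M=\KU/2^s$ with $s<r$. As $\pi_1M=0$, the group of $\KU$-linear endomorphisms of $M$ embeds in $\pi_0M=\Z/2^s$. So $2^{r-1}\id_M=0$, and both $V_r(M)$ and $V_r(M\otimes_{\KU}M')$ vanish.

Let $s\ge r$. Then $N_r(M)$ is an extension of two free $\pi_*R$-modules of rank one, so it is free of rank two. Both sides of \eqref{e:product} are therefore homology theories in $M'$. They agree for $M'=\KU$, so \eqref{e:product} is an isomorphism. It identifies $N_r(M\otimes_{\KU}M')$ with the sum of two shifted copies of $N_r(M')$. Hence the product on $V_r$ is an isomorphism too, and $\dim V_r(M)=2$.
\end{proof}

\begin{lemma}\label{l:theta}
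For every $r\ge5$ there is a realization $\Theta_r\colon\SH(k)\to\St(\Lambda_m)$ such that
\[
\Theta_r(S)=H\bigl(V_r(\KU\otimes\Rea(S));\,1+\psi\bigr)
\]
for pure $S$. We have $\dim\Theta_r(\Proj^2_+)=1$. The restriction of $\Theta_r$ to cellular spectra does not depend on $r$.
\end{lemma}
\begin{proof}
Since $\psi$ is multiplicative, Lemma~\ref{l:V} shows that $S\mapsto V_r(\KU\otimes\Rea(S))$ is a symmetric monoidal functor from $\Pure(k)$ to $\Lambda_m$-modules.

Let $A\to B\to C$ be a cofiber sequence of pure spectra, and take $u\colon\SSp\to Q$ and $s$ from Lemma~\ref{l:section}. The cofiber of $u$ is even, so $\KU\to\KU\otimes Q$ has a $\KU$-linear retraction. Together with $s$, it gives a $\KU$-linear section of $\KU\otimes\Rea(B)\to\KU\otimes\Rea(C)$. Thus $V_r$, like any additive functor of $\KU$-modules, takes our sequence to a short exact sequence. Lemma~\ref{l:extend} now provides $\Theta_r$.

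The spectrum $\Rea(\Proj^2_+)$ is the sum of $\SSp$ and a spectrum with cells in dimensions $2$ and $4$ joined by $\Sq^2$. So it is equivalent to the suspension spectrum of $\mathbb{CP}^2_+$. Hence $V_r(\KU\otimes\Rea(\Proj^2_+)^\vee)=\F_2[z]/(z^3)$, where $1+z$ is the class of the tautological line bundle and
\[
\psi(z)=(1+z)^{-1}-1=z+z^2.
\]
The homology of $1+\psi$ on this space is spanned by $1$.

Finally, put $V(M)=\pi_*M\otimes_{\pi_*\KU}\F_2$. This is an additive functor with natural maps $V\to V_r$, and these are compatible with $\psi$. By the splitting above and Theorem~\ref{t:HP}(2), we get a colimit preserving functor $\Theta\colon\SH(k)\to\St(\Lambda_m)$ and natural transformations $\Theta\to\Theta_r$. They are equivalences on $T^j$ for all $j\in\Z$, and therefore on all cellular spectra.
\end{proof}

\begin{lemma}\label{l:surface}
For every $r\ge5$ there is a smooth projective surface $X$ over $k$, not necessarily geometrically connected, such that $\dim\Theta_r(X_+)>\dim\Theta_{r'}(X_+)$ for all $r'>r$.
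\end{lemma}
\begin{proof}
By \cite{Se58}, over the algebraic closure of the prime field there is a connected smooth projective surface with fundamental group $(\Z/2^r)^3$. It is defined over a finite extension of the prime field. Regard it as a scheme over the prime field, and let $X$ be its base change to $k$. Every component $Z$ of $\overline{X}$ has fundamental group $(\Z/2^r)^3$.

Put $M=\KU\otimes\Rea(Z_+)^\vee$. Dimensions are additive over the components and do not change under duality. So it suffices to show that
\[
\dim H(V_r(M);1+\psi)>\dim V_{r'}(M).
\]

The $\Z_2$-cohomology groups of $Z$ in degrees $0,\dots,4$ are
\[
\Z_2,\qquad 0,\qquad \Z_2^{b_2}\oplus(\Z/2^r)^3,\qquad (\Z/2^r)^3,\qquad \Z_2.
\]
Put $a=b_2+2$. A point of $Z$ splits off a sphere from $\Rea(Z_+)$. The Atiyah--Hirzebruch spectral sequence for the $K$-theory of the complementary summand has no room for differentials. So the odd $K$-group is $(\Z/2^r)^3$, and the reduced even $K$-group is an extension of $H^2$ by $H^4=\Z_2$. The torsion subgroup of this extension is the kernel of a homomorphism $(\Z/2^r)^3\to\Q_2/\Z_2$. It is killed by $2^r$ and has at least two cyclic summands of order $2^r$. Lemma~\ref{l:V} gives
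\[
\dim V_{r'}(M)=a,\qquad \dim V_r(M)\ge a+10.
\]

It remains to bound the rank of $1+\psi$ on $V_r(M)$. This operator vanishes on the summand given by the point. On the reduced part of $N_r(M)$ consider the Atiyah--Hirzebruch filtration. In each even degree it has two layers, which are subquotients of $H^2(Z,\Z/2^r)$ and $H^4(Z,\Z/2^r)$. In each odd degree it has two layers, which are subquotients of $H^1(Z,\Z/2^r)$ and $H^3(Z,\Z/2^r)$. The involution $\psi$ preserves the filtration and acts on each layer by a sign.

Hence the image of $1+\psi$ on $V_r(M)$ lies in the image of the two deeper layers. These are subquotients of $H^4(Z,\Z/2^r)=\Z/2^r$ and $H^3(Z,\Z/2^r)=(\Z/2^r)^3$, so $1+\psi$ has rank at most $4$. We conclude that
\[
\dim H(V_r(M);1+\psi)\ge a+10-8>a.\qedhere
\]
\end{proof}

\begin{theorem}\label{t:many}
Let $k$ be a field of characteristic different from $2$. For $r\ge5$ the $E_\infty$-rings $K_{\Theta_r}$ are fields in $\SH(k)$ in which $\eta$ is invertible. The primes $\mathfrak{P}_{\Theta_r}$ lie over $\mathfrak{p}_\eta$, are pairwise distinct, and contain the same compact cellular spectra.
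\end{theorem}
\begin{proof}
The rings are fields by Lemma~\ref{l:field}. The claims about $\eta$, about $\mathfrak{p}_\eta$ and about cellular spectra follow from Lemmas~\ref{l:theta} and \ref{l:eta}(1). The primes are distinct by Lemmas~\ref{l:surface} and \ref{l:dim}.
\end{proof}

\begin{thebibliography}{BKWX22}

\bibitem[An16]{An16}
Ananyevskiy~A.:
On the push-forwards for motivic cohomology theories with invertible stable Hopf element.
Manuscripta Math. 150, 21--44 (2016)

\bibitem[Ba21]{Ba21}
Bachmann~T.:
Rigidity in \'etale motivic stable homotopy theory.
Algebr. Geom. Topol. 21, 173--209 (2021)

\bibitem[BH20]{BH20}
Bachmann~T., Hopkins~M.~J.:
$\eta$-periodic motivic stable homotopy theory over fields.
arXiv:2005.06778

\bibitem[BKWX22]{BKWX22}
Bachmann~T., Kong~H.~J., Wang~G., Xu~Z.:
The Chow $t$-structure on the $\infty$-category of motivic spectra.
Ann. of Math. 195, 707--773 (2022)

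\bibitem[Bal05]{Bal05}
Balmer~P.:
The spectrum of prime ideals in tensor triangulated categories.
J. Reine Angew. Math. 588, 149--168 (2005)

\bibitem[Bal10]{Bal10}
Balmer~P.:
Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings.
Algebr. Geom. Topol. 10, 1521--1563 (2010)

\bibitem[Bu22]{Bu22}
Burklund~R.:
Multiplicative structures on Moore spectra.
arXiv:2203.14787

\bibitem[DV23]{DV23}
Du~P., Vishik~A.:
On the Balmer spectrum of the Morel--Voevodsky category.
arXiv:2309.09077

\bibitem[DS05]{DS05}
Duflo~M., Serganova~V.:
On associated variety for Lie superalgebras.
arXiv:math/0507198

\bibitem[Gh17]{Gh17}
Gheorghe~B.:
Exotic motivic periodicities.
arXiv:1709.00915

\bibitem[HP23]{HP23}
Haine~P.~J., Pstr\k{a}gowski~P.:
Spectral weight filtrations.
arXiv:2309.15072

\bibitem[HO18]{HO18}
Heller~J., Ormsby~K.:
Primes and fields in stable motivic homotopy theory.
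Geom. Topol. 22, 2187--2218 (2018)

\bibitem[HS98]{HS98}
Hopkins~M.~J., Smith~J.~H.:
Nilpotence and stable homotopy theory II.
Ann. of Math. 148, 1--49 (1998)

\bibitem[Ho99]{Ho99}
Hovey~M.:
Model categories.
Math. Surveys Monogr. 63, Amer. Math. Soc. (1999)

\bibitem[Jo15]{Jo15}
Joachimi~R.:
Thick ideals in equivariant and motivic stable homotopy categories.
arXiv:1503.08456

\bibitem[Kr18]{Kr18}
Krause~A.:
Periodicity in motivic homotopy theory and over $BP_*BP$.
Thesis, Universit\"at Bonn (2018)

\bibitem[Lu17]{Lu17}
Lurie~J.:
Higher algebra (2017)

\bibitem[Ma83]{Ma83}
Margolis~H.~R.:
Spectra and the Steenrod algebra.
North-Holland (1983)

\bibitem[Mi58]{Mi58}
Milnor~J.:
The Steenrod algebra and its dual.
Ann. of Math. 67, 150--171 (1958)

\bibitem[Mo04]{Mo04}
Morel~F.:
An introduction to $\A^1$-homotopy theory.
ICTP Lecture Notes XV, 357--441 (2004)

\bibitem[Se58]{Se58}
Serre~J.-P.:
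Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$.
Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 24--53 (1958)

\bibitem[Th16]{Th16}
Thornton~R.:
The homogeneous spectrum of Milnor--Witt $K$-theory.
J. Algebra 459, 376--388 (2016)

\bibitem[Zi15]{Zi15}
Zibrowius~M.:
KO-rings of full flag varieties.
Trans. Amer. Math. Soc. 367, 2997--3016 (2015)

\end{thebibliography}
\end{document}
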